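\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\F}{\mathcal F}
\newcommand{\I}{\mathcal I}
\newcommand{\OO}{\mathcal O}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\CC}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\LL}{\mathcal L}
\newcommand{\QQ}{\mathcal Q}
\newcommand{\TT}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\K}{\mathrm K}
\newcommand{\Gr}{\mathrm G}
\newcommand{\RG}{\mathrm R\Gamma}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\dv}{div}
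\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Nrd}{Nrd}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\rk}{rk}

\begin{document}
\title[Fixed points and group logarithms]{Fixed points, group logarithms and equivariant Euler characteristics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an explicit fixed point formula in $\Cl(\Z[G])$ for the Euler characteristic of a coherent sheaf on a flat projective scheme with a tame action of an arbitrary finite group $G$. The scheme may be singular and of any dimension. The formula determines the class up to a necessary factor $2$, apart from its components at a finite set of irregular primes depending only on the dimension. This set is empty in dimension at most $6$. For arbitrary actions, including wild ones, we show with the same exceptions that the formal neighborhood of the fixed locus determines the cohomology complex up to free modules.
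\end{abstract}
\maketitle

\centerline{\sc Contents}
\medskip
\noindent \S1. Introduction\\
\S2. Cubic conditions and class groups\\
\S3. The fixed point formula\\
\S4. Arbitrary actions

\section{Introduction}

Consider a finite group $G$ acting on a flat projective $\Z$-scheme $X$ whose fibers have dimension at most $d$, and a coherent $G$-sheaf $\F$ on $X$. Write $\I_g$ for the ideal of the fixed scheme $X^g$, and $X'$ for the union of the $X^g$ with $g\ne1$. The action is \emph{tame} if each inertia group has order invertible in the residue field. In that case $X'$ lies in finitely many closed fibers, and $\RG(X,\F)$ is a perfect complex of $\Z[G]$-modules ([C], [CEPT1]). We write $\bar\chi_G(\F)$ for its class in the finite group $\Cl(\Z[G])=\K_0(\Z[G])/\langle\Z[G]\rangle$. A subscript $p$ will denote the $p$-primary part.

The main theorem of Chinburg, Pappas and Taylor [CPT1, Theorem 3.13] computes the image $\Theta_{d+2}(2\bar\chi_G(\F))$ in an auxiliary group from intersection numbers on the branch locus. It assumes that $G$ is abelian, $X$ is normal, $X/G$ is regular, $\F$ comes from a vector bundle on $X/G$, and there is no ramification over the primes dividing $\#G$. We remove all these hypotheses and obtain a formula for the class itself. The formula has three ingredients.

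The first is the fixed point term. For a prime $\ell$ and an element $g\neq1$ of order prime to $\ell$, put
\begin{equation}\label{T}
T_\ell(g)=\Big[\sum_{m\ge0}t^m\sum_j(-1)^j\,
{\rm Br}_\ell\big(g\mid {\rm H}^j(X,\I_g^m\F/\I_g^{m+1}\F)\big)\Big]_{t=1},
\end{equation}
and put $T_\ell(1)=0$. Here ${\rm Br}_\ell$ is the sum of the Brauer traces on the composition factors of characteristic $\ell$. The series is a rational function with no pole at $1$. When $X$ is regular and $\F$ is locally free, $T_\ell(g)$ is the usual Lefschetz number formed from $\F/\lambda_{-1}(N^\vee)$ on the part of $X^g$ over $\ell$, where $N$ is the normal bundle. Let
\[
D(G)=\bigoplus\nolimits_\ell \K_0(\mathbf F_\ell[G]),\qquad \partial:D(G)\to\Cl(\Z[G]),
\]
where $\partial$ is given by projective resolutions. The $T_\ell$ are the Brauer characters of an element $T_G\in D(G)[1/\#G]$. The difficulty is to give a meaning to $\partial T_G$ in spite of the denominators.

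The second ingredient reduces this difficulty to $p$-groups. Let $P$ be a Sylow $p$-subgroup of $G$. In the Burnside ring of $G$ tensored with $\Z_p$, put
\[
e_p=\lim_k\,[G/P]^{k!},\qquad u_p=\lim_k\,[G/P]^{k!-1}.
\]
Then $e_p=u_p[G/P]$ is an idempotent. Its character is the characteristic function of the set of elements of $p$-power order.

The third is a logarithm. Let $Z$ be the center of $\Q[P]$, and let $E\subset Z^*$ be the group of elements which are units at $p$. The sum $D'(P)$ of the terms $\ell\ne p$ of $D(P)$ contains a multiple of $T_P$. We identify it with the group of fractional ideals of $Z$ prime to $p$, by sending a simple module to its annihilator. Let $C(P)$ be the set of conjugacy classes of $P$. For $y\in E\otimes\Q_p$ set
\begin{equation}\label{nu}
\nu(y)=\frac1{\#P}\sum_{g\in P}\sum_\phi \phi(g^{-1})\log_p(y_\phi)\Big([g]-\frac1p[g^p]\Big)\in\Q_p[C(P)],
\end{equation}
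where $\phi$ runs over the irreducible $\bar\Q_p$-characters and $y_\phi$ is the corresponding component of $y$. The rule $\Log(\dv y)=\nu(y)$ defines a map
\[
\Log: D'(P)\otimes\Q_p\to
\frac{\Q_p[C(P)]}{\Z_p[C(P)]+\Q_p[1]+\nu(\OO_Z^*\otimes\Q_p)}.
\]
Its restriction to $D'(P)\otimes\Z_p$ factors through $\Cl(\Z[P])_p$.

For odd $p$, the group $\mu_{p-1}\subset\Z_p^*={\rm Gal}(\Q(\mu_{p^\infty})/\Q)$ acts on these groups. A superscript $(i)$ denotes the component on which $a\in\mu_{p-1}$ acts as $a^i$. Let $A_p$ be the $p$-part of the class group of $\Q(\mu_p)$. We call an odd prime $p$ \emph{$d$-exceptional} if $A_p^{(-j)}\ne0$ for some $1\le j\le d$. We call $p$ \emph{good} for $(G,d)$ in each of the following cases: $p\nmid\#G$; $p$ is odd and not $d$-exceptional; $p=2$ and $P$ has no irreducible symplectic character.

\begin{thm}\label{A}
Suppose that $G$ acts tamely on $X$, and let $p$ be any prime.
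\begin{enumerate}
\item[a.] The element $(1-e_p)T_G$ is $p$-integral, and
\[
\bar\chi_G(\F)_p=\partial\big((1-e_p)T_G\big)+u_p\Ind_P^G\bar\chi_P(\F)_p .
\]
\item[b.] We have $\Log\bar\chi_P(\F)_p=\Log T_P$.
\item[c.] For $d+2\le i\le p-2$, the element $T_P^{(i)}$ is $p$-integral, and $\bar\chi_P(\F)^{(i)}_p=\partial T_P^{(i)}$.
\item[d.] If $p$ is good for $(G,d)$, then $\bar\chi_P(\F)_p$ is the only class satisfying {\rm(b)} and {\rm(c)}. If $p=2$, any two such classes differ by an element killed by $2$.
\end{enumerate}
\end{thm}

There are only finitely many $d$-exceptional primes, since $A_p^{(-j)}/p$ is a quotient of the finite group $\K_{2j}(\Z)$ [Ku]. There are none for $d\le5$. This follows from Herbrand's theorem for $j=1,3,5$, from [Ku] for $j=2$, and from the vanishing of $\K_8(\Z)$ [DEKM] for $j=4$. So for $\dim X\le6$ the theorem computes $2\bar\chi_G(\F)$ for every finite group. In that range it computes $\bar\chi_G(\F)$ itself if, for instance, the Sylow $2$-subgroups are abelian. For the quaternion group of order $8$, no formula in terms of $T_G$ can avoid the factor $2$ (Remark \ref{two}).

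The geometric part of the proof works over the ring of integers of any number field. For abelian $G$ it gives the formula of [CPT1] over such a ring, without the factor $2$ and for all tame actions and coherent sheaves (Corollary \ref{abelian}).

Our second result drops tameness. Wild ramification and fixed points on the generic fiber are both allowed. The complex $\RG(X,\F)$ need not be perfect, and Lefschetz numbers no longer suffice (Example \ref{wildex}). The formal neighborhood of the fixed locus does suffice.

\begin{thm}\label{B}
For $j=1,2$, let $X_j$ be a flat projective $\Z$-scheme with fibers of dimension at most $d$, with an arbitrary action of $G$ and a coherent $G$-sheaf $\F_j$. Suppose that the formal completions of the pairs $(X_j,\F_j)$ along $X_j'$ are $G$-isomorphic. Then there are morphisms
\[
\RG(X_1,\F_1)\longleftarrow M\longrightarrow\RG(X_2,\F_2)
\]
in ${\rm D}^b(\Z[G])$ with perfect cones $C_1,C_2$, such that $c=[C_1]-[C_2]\in\Cl(\Z[G])$ has the following properties.
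\begin{enumerate}
\item[a.] We have $2c_2=0$, and $c_p=0$ for all $p$ which are good for $(G,d)$.
\item[b.] View $c$ as an element of rank zero in $\K_0(\Z[G])$. Then the image of $c_p$ in $\Gr_0(\Z[G])$ also vanishes if $p=2$ or if $p$ satisfies Vandiver's conjecture.
\item[c.] If the $\F_j$ are flat over $\Z$ and have no higher cohomology, then
\[
{\rm H}^0(X_1,\F_1)\oplus\Z[G]^r\simeq{\rm H}^0(X_2,\F_2)\oplus L
\]
for some $r$ and some projective module $L$ of class $c$.
\end{enumerate}
\end{thm}

In particular, the input localization property conjectured in [CPT1, 1.1(a)] for tame actions has an analogue which holds for all actions.

The closest earlier work on non-abelian groups is Pappas' paper [P2]. It proves an Adams--Riemann--Roch identity for tame covers under regularity assumptions. For $d=1$ it deduces that a multiple of $\bar\chi_G(\F)$ by powers of $2$ and $3$ depends only on the restrictions of $\F$ to the $X_{\Z_\ell}$ at the ramified primes. The reduction to Sylow subgroups and the use of Teichm\"uller eigenspaces are taken from that paper. An adelic Riemann--Roch theorem for certain bundles on arithmetic surfaces is proved in [CPT2]. Away from $\#G$, formulas like Theorem \ref{A}(a) come from the localization method of [BFQ], [Th] and [CEPT2].

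Our approach is as follows. Where the action is free, the operator $\Theta_n$ of [CPT1] vanishes on $\K$-theory for reasons of dimension, whether or not the group is abelian. We apply this to a secondary class with values in $\K_1\otimes\Q/\Z$. The resulting conditions replace the cubic relations, and the group logarithm of Oliver and Taylor ([Ol], [Ta]) turns them into explicit formulas. Extending a $p$-adic logarithm to ideals modulo global units is an idea of Gras [Gr]. Theorem \ref{B} is modeled on the relative index theorem of [GL], and Lemma \ref{sing} is analogous to Orlov's theorem on formal completions [Or].

At a $d$-exceptional prime our formulas remain true, but they may leave undetermined the components $(i)$ with $2\le i\le d+1$ and $A_p^{(1-i)}\ne0$. The discussion of free actions in [P1] suggests that some exception of this kind is needed. We do not prove that each $d$-exceptional prime is needed.

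\section{Cubic conditions and class groups}

\subsection{}
Let $R$ be the ring of integers of a number field $K$, with residue fields $k_v$. Put $D(G)=\bigoplus_v\K_0(k_v[G])$. We use $\partial$ for the map to $\K_0(R[G])$ as well as for the map to $\Cl(R[G])$. Tensor product makes these groups modules over the Grothendieck ring of $\Z[G]$-lattices. In that ring set
\[
\epsilon=\#G-[\Z[G]],\qquad\text{so that}\qquad\epsilon^2=\#G\cdot\epsilon.
\]
For any module $M$, the localization $M[\epsilon^{-1}]$ is the quotient of $M[1/\#G]$ by the image of $[\Z[G]]$. We also identify it with the summand $\epsilon M[1/\#G]$.

For the rest of this section $P$ is a $p$-group and $\Lambda=R\otimes\Z_{(p)}$. Finitely generated projective $\Lambda[P]$-modules are free. With $D'(P)=\bigoplus_{v\nmid p}\K_0(k_v[P])$, we have the localization sequence
\[
\K_1(\Lambda[P])\xrightarrow{\ \dv\ }D'(P)\xrightarrow{\ \partial\ }\K_0(R[P])\to\K_0(\Lambda[P])=\Z .
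\]
For $I\subset\{1,\dots,n\}$ let $\Delta_I:P\to P^n$ be the identity in the coordinates belonging to $I$ and trivial in the others. Following [CPT1], put
\[
\Theta_n=\sum\nolimits_I(-1)^{n-\#I}(\Delta_I)_* .
\]

\begin{defn}
An element $x\in\K_1(\Lambda[P])[1/p]$ \emph{satisfies the cubic conditions of order $n$} if
\begin{enumerate}
\item[(C1)] for some $N\ge1$, the element $\Theta_Nx$ comes from $\K_1(\Lambda[P^N])$;
\item[(C2)] for each subgroup $H\subset P$, the image of $\Theta_n\Res_Hx$ in $\K_1(K[H^n])[1/p]$ comes from $\K_1(K[H^n])$.
\end{enumerate}
\end{defn}

\subsection{}
Now take $R=\Z$. We use three known results.

First, let $E^+\subset E$ consist of the elements which are positive at the irreducible symplectic characters. Fr\"ohlich's description of the class group [Fr, I \S2] gives an exact sequence
\begin{equation}\label{Fro}
E^+\to D'(P)\oplus\frac{(\OO_Z\otimes\Z_p)^*}{\Nrd\K_1(\Z_p[P])}\to\Cl(\Z[P])\to0 .
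\end{equation}
For odd $p$, the action of $\mu_{p-1}$ on $Z$ passes to $\Cl(\Z[P])$ by [CNT]. The map $\nu$ is equivariant if $a$ acts on $C(P)$ by $[g]\mapsto[g^a]$.

Second, let $\OO$ be the ring of integers of a finite unramified extension of $\Q_p$. Let $\Phi$ act on $\OO[C(P)]$ by Frobenius on $\OO$ and by $[g]\mapsto[g^p]$. By [Ol, Theorems 6.2, 6.6], the map $\nu_\OO=(1-\Phi/p)\log$ is natural for homomorphisms of $p$-groups and gives an exact sequence
\begin{equation}\label{Oli}
1\to\K_1(\OO[P])/{\rm torsion}\xrightarrow{\nu_\OO}\OO[C(P)]\xrightarrow{\omega_\OO}\langle(-1)^{p-1}\rangle\times P^{\rm ab}\to1,
\end{equation}
where $\omega_\OO(\sum b_g[g])=\prod((-1)^{p-1}g)^{{\rm Tr}\,b_g}$. Orthogonality of characters gives $\nu_{\Z_p}=\nu\circ\Nrd$. Hence $\Log$ factors through $\Cl(\Z[P])_p$, as stated in \S1.

Third, the class number of $\Q(\mu_{2^r})$ is odd. For odd $p$, if $A_p^{(i)}=0$ then the same component of the $p$-class group of $\Q(\mu_{p^r})$ vanishes for all $r$. See [Wa, Corollary 10.5] for the first statement; the second follows from [Wa, Proposition 13.22] and Nakayama's lemma.

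\begin{lemma}\label{kummer}
Let $y\in E\otimes\Q_p$ satisfy $\dv y\in D'(P)\otimes\Z_p$ and $\nu(y)\in\Z_p[C(P)]+\Q_p[1]$.
\begin{enumerate}
\item[a.] If $y$ comes from $E\otimes\Z_p$, then $2\,\partial\dv y=0$. The factor $2$ may be omitted if $P$ has no irreducible symplectic character.
\item[b.] Suppose that $p=2$, or that $p$ is odd, $y=y^{(i)}$ and $A_p^{(1-i)}=0$. Then $y$ comes from $E\otimes\Z_p$.
\end{enumerate}
\end{lemma}

\begin{proof}
The component $y_1$ at the trivial character has integral divisor, so it comes from $\Z_{(p)}^*\otimes\Z_p$. The coefficients of $\nu(y)$ therefore have sum $(1-1/p)\log_py_1\in\Z_p$. Thus $\nu(y)\in\Z_p[C(P)]$.

Take $\OO$ of degree $2\#P$. Then $\omega_\OO(\nu(y))=1$, so $\nu(y)=\nu_\OO(u)$ for some $u$ in the pro-$p$ part of $\K_1(\OO[P])$. Since $\Phi$ has only finitely many distinct powers, $1-\Phi/p$ is injective. Hence
\begin{equation}\label{logs}
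\log_p\Nrd(u)=\log_py .
\end{equation}
Each simple factor $F$ of $Z$ is a subfield of $\Q(\mu_{p^\infty})$, which is totally ramified at $p$. So the $p$-power roots of unity of the field $\OO\otimes F$ lie in $F$.

(a) By (\ref{logs}) we can choose a lift of $y$ to $E\otimes\Z_p$ whose image in the principal local units is $\Nrd(u)$. The image of $u$ in $\OO[P^{\rm ab}]^*$ then has coefficients in $\Q_p$, so it lies in $\Z_p[P^{\rm ab}]^*$. By (\ref{Oli}) for $P^{\rm ab}$, we get $\omega_{\Z_p}(\nu(y))=1$. We may therefore repeat the argument with $\OO=\Z_p$. This gives a lift of $y$ whose local image lies in $\Nrd\K_1(\Z_p[P])$. Now apply (\ref{Fro}), tensored with $\Z_p$, to this lift or to its square.

(b) Suppose that the assertion fails at a factor $F$. It is not the factor of the trivial character, so $F\supset\mu_p$. Let $k\ge1$ be minimal such that the $p^k$-th power of the $F$-component of $y$ comes from an element $\alpha\in E\otimes\Z_p$. By (\ref{logs}) we can multiply $\alpha$ by a root of unity so that it becomes a $p$-th power in $\OO\otimes F$. For odd $p$ this remains true when $\alpha$ is replaced by $\alpha^{(i)}$.

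By minimality, $\alpha$ has non-trivial class in $F^*/F^{*p}$. Its divisor is divisible by $p$. So $F(\alpha^{1/p})/F$ has degree $p$ and is unramified at all finite places. For odd $p$, the Kummer pairing puts its Galois group in the component $(1-i)$, contrary to $A_p^{(1-i)}=0$. For $p=2$ the extension stays non-trivial over any field $\Q(\mu_{2^r})\supset F$, by total ramification. Taking $r\geq 2$ contradicts the oddness of the class number.
\end{proof}

\begin{prop}\label{algebra}
\begin{enumerate}
\item[a.] If $p$ is odd and $A_p^{(1-i)}=0$, then $\Log$ is injective on $\Cl(\Z[P])_p^{(i)}$. If $p=2$, its kernel on $\Cl(\Z[P])_2$ is killed by $2$, and is trivial when $P$ has no irreducible symplectic character.
\item[b.] Let $a\in D'(P)$ and $T\in D'(P)[1/p]$. Suppose that $T=a+\dv x$ in $D'(P)[\epsilon^{-1}]$, where $x$ satisfies the cubic conditions of order $d+2$. Then $\Log(\partial a)_p=\Log T$. For $d+2\le i\le p-2$, the element $T^{(i)}$ is $p$-integral and $\partial T^{(i)}=(\partial a)_p^{(i)}$.
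\end{enumerate}
\end{prop}

\begin{proof}
(a) By the definition of $\Log$, an element of the kernel has the form $\partial\dv y$ with $y$ as in Lemma \ref{kummer}. For odd $p$ we may replace $y$ by $y^{(i)}$. Apply both parts of the lemma.

(b) The difference $T-a-\dv x$ is a rational combination of the free modules $\mathbf F_\ell[P]$. These are the divisors of the scalars $\ell\in\Z_{(p)}[P]^*$. Their rational span is killed by $\Log$ and lies in the component $(0)$, so we may ignore it.

Put $y=\Nrd(x)$. For $g\ne1$, the coefficient of $[g]$ in $\nu(y)$ is the coefficient of $[(g,\dots,g)]$ in $\Theta_N\nu(y)=\nu_{\Z_p}(\Theta_Nx)$. By (C1) and (\ref{Oli}) it is integral. Thus
\begin{equation}\label{integral}
\nu(y)\in\Z_p[C(P)]+\Q_p[1],
\end{equation}
which gives the first assertion.

Let $d+2\le i\le p-2$. We claim that $y^{(i)}$ comes from $E\otimes\Z_p$. Its component at the trivial character is trivial. Let $\phi\ne1$ be irreducible. Since $p$ is odd, $\phi=\Ind_H^P\lambda$ for a linear character $\lambda$ with $F:=\Q(\phi)=\Q(\lambda)$; see [Fo]. Extend $\phi\mapsto y_\phi$ multiplicatively to virtual characters. For $m\in\Z$ let $f(m)$ be the class of $y_{\Ind\lambda^m}$ in $F^*\otimes\Q_p/\Z_p$, which we write additively.

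Evaluate (C2) on the character $(\lambda^m,\lambda,\dots,\lambda)$ of $H^{d+2}$. We find that the value of $y$ on $\Ind\big((\lambda^m-1)(\lambda-1)^{d+1}\big)$ has class zero. Comparing $m$ with $m+1$ shows that the $(d+2)$-nd finite difference of $f$ vanishes. As $d+1<p$, we can write
\[
f(m)=\sum_{j=0}^{d+1}m^jc_j,\qquad c_j\in F^*\otimes\Q_p/\Z_p .
\]
Both sides are $p$-adically locally constant, so this holds for $m\in\Z_p$. For $m\in\mu_{p-1}$, the element $f(m)$ is the Galois conjugate of $f(1)$ by $m$. Hence
\[
f(1)^{(i)}=\frac1{p-1}\sum_{m\in\mu_{p-1}}m^{-i}f(m)=0 .
\]
Since $E$ is a direct factor of $Z^*$, this proves the claim. So $\dv y^{(i)}$ is integral, and $\partial\dv y^{(i)}=0$ by (\ref{integral}) and Lemma \ref{kummer}(a).
\end{proof}

\section{The fixed point formula}

We regard derived categories as stable $\infty$-categories, and $\K$ denotes the non-connective $\K$-theory spectrum. It takes Verdier quotients to cofibers, is unchanged by idempotent completion, commutes with filtered unions, and is lax monoidal ([BGT1], [BGT2]). All the functors below commute with tensoring by $\Z[G]$-lattices. They therefore induce maps of modules over the commutative ring spectrum $\mathbf R(G)$ given by the $\K$-theory of these lattices.

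\subsection{The free locus}\label{free}
Let $S$ be a Dedekind ring or a field, and let $G$ act on a projective $S$-scheme $X$, with quotient $\pi:X\to Y$. In this paragraph $X'$ may be any closed $G$-stable subset outside which the action is free. Let $\I$ be its ideal. Let $\X$ be either $X$ or its completion $\hat X$ along $X'$.

For $n\ge1$ let $G^n$ act on $\X$ through its first factor, and let $\D_n(\X)$ be the bounded derived category of coherent $G^n$-sheaves. We use the following thick subcategories.
\begin{itemize}
\item $\TT_n$ consists of the complexes whose cohomology is killed by a power of $\I$. By Artin--Rees it is the bounded derived category of such sheaves, so it is the same for $X$ and $\hat X$.
\item $\CC_n(\X)$ is generated by the sheaves induced from the trivial subgroup of $G^n$.
\item $\B_n(\X)$ is generated by $\TT_n$ and $\CC_n(\X)$.
\end{itemize}
Put $\QQ_n(\X)=\B_n(\X)/\TT_n$. Since $\RG$ commutes with induction, it takes $\CC_n(X)$ to perfect complexes of $S[G^n]$-modules.

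Define $\alpha,\beta:G^n\to G^{n+1}$ by appending to $(g_1,\dots,g_n)$ the coordinate $g_1$, respectively $1$. Induction along $\alpha$ and $\beta$ preserves the subcategories above. On $\K$-theory put
\[
\theta=\alpha_*-\beta_* .
\]
We have $\alpha_*=\LL\otimes-$ and $\beta_*=\LL^0\otimes-$, where $\LL$ and $\LL^0$ are both the bundle $\OO_X\otimes\Z[G]$. The last factor of $G^{n+1}$ acts on $\Z[G]$ by left translation. The first factor acts on $\Z[G]$ by right translation in $\LL$, and trivially in $\LL^0$.

Let $s$ be a section of an ample line bundle $\A$ on $Y$. Call its non-vanishing locus $Y_s$ \emph{basic} if it misses $\pi(X')$ and $\pi_*\OO_X$ is free over $\OO_Y[G]$ on $Y_s$. Galois extensions of semilocal rings have normal bases [CHR, Theorem 4.2]. So any finite set of points outside $\pi(X')$ lies in a basic open set. Over a basic open set there is a function of trace $1$. By descent, there are also equivariant isomorphisms $\LL^0\simeq\LL$ and $\OO_X^{\rk V}\simeq V\otimes\OO_X$ over it, for every $\Z[G]$-lattice $V$.

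\begin{lemma}\label{dense}
We have $\B_1(\X)=\D_1(\X)$.
\end{lemma}

\begin{proof}
Cover $Y-\pi(X')$ by basic sets $Y_{s_1},\dots,Y_{s_r}$. Clear denominators in functions of trace $1$. After replacing $s_j$ by a power, we see that $s_j:\A_j^{-1}\to\OO_X$ factors equivariantly through $\Z[G]\otimes\OO_X$. So for $M\in\D_1$ the map $M\otimes\A_j^{-1}\to M$ vanishes in $\D_1/\B_1$. In this quotient $M$ is thus a summand of $M\otimes{\rm cone}(s_j)$. By iteration it is a summand of $M\otimes\bigotimes_j{\rm cone}(s_j)$, which lies in $\TT_1$.
\end{proof}

We filter $\QQ_n(\X)$ by dimension of support. An object of $\QQ_n(X)$ has a support in $X-X'$. It lies in $F_k$ if the closure of this support in $X$ has dimension at most $k$. For $\hat X$, fix a finite affine cover by open sets ${\rm Spf}\,B_r$, each lying over an affine open subset of $X$. An object of $\QQ_n(\hat X)$ has a support in the scheme $\coprod_r(\Spec B_r-V(\I))$, which maps to $X-X'$. It lies in $F_k$ if this support has dimension at most $k$. In both cases $F_{-1}=0$ and $F_{\dim X}=\QQ_n$. Write ${\rm gr}_k=F_k/F_{k-1}$.

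\begin{lemma}\label{nil}
The operators $\theta$ and $[V]-\rk V$, for $V$ a $\Z[G]$-lattice, vanish on $\K_*({\rm gr}_k\QQ_n(\X))$. Hence any product of $\dim X+1$ such operators vanishes on $\K_*(\QQ_n(X))$. If $S$ is semilocal, $X'=\emptyset$, and the closed fibers have dimension at most $d$, then $d+1$ factors suffice.
\end{lemma}

\begin{proof}
Each class comes from the full subcategory of objects whose $k$-dimensional components of support belong to some fixed finite set. Choose a basic $Y_s$ containing the images of the generic points of these components. After replacing $s$ by a power, we have equivariant maps
\[
\LL\longleftarrow\LL^0\otimes\A^{-1}\xrightarrow{\ s\ }\LL^0
\]
which are isomorphisms over $Y_s$. Tensoring our objects with their cones gives objects of $F_{k-1}$. So $\alpha_*$ and $\beta_*$ are isomorphic as functors from our subcategory to ${\rm gr}_k\QQ_{n+1}$. The argument for $V$ is the same. The second assertion follows from the localization sequences.

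For the last assertion, filter instead by the dimension of the closed fibers of the support, and choose $Y_s$ to contain their generic points. By properness, a support with empty closed fibers is empty.
\end{proof}

\subsection{The fixed point term}
For the rest of \S3, $X$ is flat and projective over $R$ with fibers of dimension at most $d$, and $G$ acts tamely. By [CEPT1, Theorem 8.3], $\RG$ takes coherent $G$-sheaves on $X$ to perfect complexes over $R[G]$. Likewise it takes those on $X_{k_v}$ to perfect complexes over $k_v[G]$. D\'evissage therefore gives a map $\K_0(\TT_1)\to D(G)$. By Lemmas \ref{dense} and \ref{nil}, the map
\begin{equation}\label{conc}
\K_0(\TT_1)\to\K_0(\D_1(X))
\end{equation}
has kernel and cokernel on which every virtual lattice of rank zero acts nilpotently. In particular it is bijective after inverting $\epsilon$. We define
\[
T_G=T_G(\F)=(T_v)_v\in D(G)[\epsilon^{-1}]=\epsilon D(G)[1/\#G]
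\]
to be the image of the preimage of $[\F]$. It is unchanged if we enlarge $X'$ to a finite union of closed fibers. Its formation commutes with restriction to subgroups, and its Brauer characters are unchanged by completion and unramified extension of the base.

\begin{prop}\label{lefschetz}
The Brauer character of $T_v$ is given by {\rm(\ref{T})}, with $v$ in place of $\ell$.
\end{prop}

\begin{proof}
The value at $1$ is zero because $\epsilon$ has rank zero. For $g\ne1$ we may assume that $G=\langle g\rangle$, and that the base is a complete discrete valuation ring in which $\#G$ is invertible and which contains the $\#G$-th roots of unity. Tensor (\ref{conc}) with $\mathbf C$ over the character ring, using evaluation at $g$. It becomes an isomorphism. Let $M$ be its target. The Brauer trace of $g$ gives a linear form on $M$, which sends $[\F]$ to $T_v(g)$.

The ideal $\I_g$ is generated by eigenfunctions for non-trivial characters. So there is a surjection $\mathcal V=\bigoplus_j\lambda_j\otimes\A^{-1}\to\I_g$, with $\lambda_j(g)\ne1$ and with $\A$ a line bundle from $Y$. The module $\bigoplus_m\I_g^m\F$ is finitely generated over ${\rm Sym}\,\mathcal V$. Put $h(t)=\sum_m[\I_g^m\F]t^m$. The Koszul complex shows that $\prod_j(1-t\lambda_j(g)[\A^{-1}])\,h(t)$ is a polynomial with coefficients in $M$. The operator $[\A^{-1}]-1$ lowers the dimension of supports, so it is nilpotent. Hence $h(t)$ is rational with no pole at $1$. Finally,
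\[
t\sum_m[\I_g^m\F/\I_g^{m+1}\F]t^m=(t-1)h(t)+[\F].
\]
Apply the linear form and put $t=1$.
\end{proof}

\subsection{A secondary class}
The next lemma will be used again in \S4, so we state it abstractly. Let $P$ be a $p$-group. Suppose we are given maps of $\mathbf R(P)$-modules
\[
\chi:M\to\K(R[P]),\qquad \chi:M_n(H,S)\to\K(S[H^n]),
\]
for $n\ge1$, subgroups $H\subset P$, and $S=\Lambda$ or $K$. Suppose that the sources carry maps of base change (including $M\to M_1(P,\Lambda)$), restriction and $\theta$, which commute via $\chi$ with the corresponding maps on the targets. We assume:
\begin{enumerate}
\item[(i)] $M_n(H,S)[\epsilon^{-1}]=0$;
\item[(ii)] $\theta^{N-1}=0$ on $\pi_0M_1(P,\Lambda)$ for some $N$, and $\theta^{d+1}=0$ on $\pi_0M_1(H,K)$.
\end{enumerate}
Let $\mathbf D$ be the fiber of $\K(R[P])\to\K(\Lambda[P])$, so that $\pi_0\mathbf D=D'(P)$. By (i), the fiber of $M\to M_1(P,\Lambda)$ agrees with $M$ after inverting $\epsilon$. Its map to $\mathbf D$ thus gives a homomorphism $\tau:\pi_0M\to D'(P)[\epsilon^{-1}]$.

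\begin{lemma}\label{secondary}
Let $\xi\in\pi_0M$ be such that $\chi(\xi)$ has rank zero. There are $a\in D'(P)$ and $x\in\K_1(\Lambda[P])[1/p]$ with
\[
\chi(\xi)=\partial a,\qquad \tau(\xi)=a+\dv x\ \text{ in }D'(P)[\epsilon^{-1}],
\]
such that $x$ satisfies the cubic conditions of order $d+2$, with $N$ as in {\rm(ii)}.
\end{lemma}

\begin{proof}
For an $\mathbf R(P)$-module $L$ let $tL$ be the fiber of $L\to L[\epsilon^{-1}]$. A map $L'\to L$ with $L'[\epsilon^{-1}]=0$ lifts functorially to a map $L'=tL'\to tL$. An element $\eta\in\ker(\pi_0L'\to\pi_0L)$ therefore has a class
\[
\kappa(\eta)\in\ker(\pi_0tL\to\pi_0L)={\rm coker}(\pi_1L\to\pi_1L[\epsilon^{-1}]).
\]
This class is additive in $\eta$ and natural for commutative squares. Since $\K_0(\Lambda[P])=\Z$, it is defined for the base change $\xi_\Lambda$. Let $x$ represent $\kappa(\xi_\Lambda)$.

By (ii) and naturality, $\theta^{N-1}x=w+[\Z[P]]w'$, where $w$ comes from $\K_1(\Lambda[P^N])$ and $w'\in\K_1(\Lambda[P^N])[1/p]$. Let $q_1$ be the endomorphism of $P^N$ which replaces the first coordinate by $1$. Then $\Theta_N=(1-q_{1*})\theta^{N-1}$. Multiplication by $[\Z[P]]$ factors through induction from $1\times P^{N-1}$, so its image is killed by $1-q_{1*}$. Hence $\Theta_Nx=(1-q_{1*})w$, which is (C1). The same argument after restriction to $H$ and base change to $K$ gives (C2).

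Let $\mathbf F$ be the fiber of $\K(R[P])\to\K(\Lambda[P])[\epsilon^{-1}]$. It lies in a fiber sequence
\[
\mathbf D\to\mathbf F\to t\K(\Lambda[P]).
\]
By (i), $\xi$ gives an element $\hat\xi\in\pi_0\mathbf F$ which lifts both $\chi(\xi)$ and $\kappa(\xi_\Lambda)$. Let $\delta x\in\pi_0\mathbf F$ be the boundary of $x$. Then $\hat\xi-\delta x$ dies in $\pi_0t\K(\Lambda[P])$, so it comes from some $a\in\pi_0\mathbf D$. Mapping to $\K_0(R[P])$ gives $\chi(\xi)=\partial a$. Mapping to $\pi_0\mathbf F[\epsilon^{-1}]=D'(P)[\epsilon^{-1}]$ gives $\tau(\xi)-\dv x=a$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{main}
Let $G$ act tamely on $X$ over $R$, and let $P$ be a Sylow $p$-subgroup.
\begin{enumerate}
\item[a.] The assertion of Theorem {\rm\ref{A}(a)} holds in $\Cl(R[G])_p$.
\item[b.] There is an $a\in D'(P)$ with $\partial a=\bar\chi_P(\F)$ such that $T_P=a+\dv x$ in $D'(P)[\epsilon^{-1}]$, where $x$ satisfies the cubic conditions of order $d+2$ with $N=d+2$.
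\end{enumerate}
\end{thm}

\begin{proof}
(a) The idempotent $1-e_p$ has rank zero. After tensoring with $\Z_p$ it acts nilpotently, hence as zero, on the kernel and cokernel of (\ref{conc}). So $(1-e_p)[\F]$ comes from $(1-e_p)\K_0(\TT_1)\otimes\Z_p$. The image of this preimage in the torsion-free group $D(G)\otimes\Z_p$ is $(1-e_p)T_G$. This computes $(1-e_p)\bar\chi_G(\F)_p$. For the remaining term use $e_p=u_p\Ind_P^G\Res_P$.

(b) Let $r$ be the rank of $\RG(X,\F)$ over $R[P]$. Add to $X$ a disjoint copy of $P\times\Spec R$, and let $\xi$ be $[\F]$ minus $r$ times the structure sheaf of this copy. This changes neither $\bar\chi_P$ nor $T_P$. By tameness, $P$ acts freely on $X_\Lambda$. Take $M=\K(\D_1(X))$ for the group $P$, and take $M_n(H,S)=\K(\CC_n(X_S))$ for the group $H$. Lemma \ref{dense} provides the map $M\to M_1(P,\Lambda)$. Lemma \ref{nil} gives (i) and (ii) with $N=d+2$. By construction $\tau(\xi)=T_P$. Apply Lemma \ref{secondary}.
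\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Proposition \ref{lefschetz} identifies $T_G$ with the element of \S1. Parts (a), (b) and (c) follow from Theorem \ref{main} and Proposition \ref{algebra}(b).

For (d), there is nothing to prove if $P=1$, and the case $p=2$ is in Proposition \ref{algebra}(a). Suppose that $p$ is odd and not $d$-exceptional. We always have $A_p^{(0)}=A_p^{(1)}=0$ [Wa, Proposition 6.16]. So $\Log$ is injective on the components $0\le i\le d+1$. Part (c) gives all the others.
\end{proof}

We now compare with the formula of [CPT1]. Let $G$ be abelian and $n=d+2$. The group $C_R(G;n)$ of [CPT1, \S2] is the group of invertible fractional $R[G^n]$-ideals, modulo those generated by rigid symmetric cocycles in $K[G^n]^*$. The operator $\Theta_n$ induces a map $\Cl(R[G])\to C_R(G;n)$. Let $\varpi_v$ be a uniformizer at $v$, and extend the Brauer character of $T_v$ by zero to all of $G$.

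\begin{cor}\label{abelian}
For any tame action of an abelian group $G$ on $X$ over $R$, and any coherent $G$-sheaf $\F$, the class $\Theta_n(\bar\chi_G(\F))\in C_R(G;n)$ is represented by the id\`ele whose value at $v$ on a character $(\phi_1,\dots,\phi_n)$ is
\[
\varpi_v^{-\langle T_v,\ (\phi_1-1)\cdots(\phi_n-1)\rangle}.
\]
\end{cor}

\begin{proof}
We must show that $\Theta_nT_G$ lies in $D(G^n)$ and represents $\Theta_n(\bar\chi_G(\F))$. It is enough to do so after tensoring with each $\Z_p$. The part given by $1-e_p$ is covered by Theorem \ref{main}(a). Here $e_p=[G:P]^{-1}\Ind_P^G\Res_P$, and induction commutes with $\Theta_n$ and preserves rigid symmetric cocycles. So we may assume $G=P$.

As $\Theta_n$ kills free modules, Theorem \ref{main}(b) gives $\Theta_nT_P=\Theta_na+\dv w$, where $w\in\Lambda[P^n]^*$ lifts $\Theta_nx$. Let $q_j$ replace the $j$-th coordinate by $1$. Applying $\prod_j(1-q_{j*})$ to $w$, we may assume that $q_j(w)=1$ for all $j$. In particular $w$ is rigid. The symmetry and cocycle relations hold for $\Theta_nx$, so for $w$ they hold up to torsion units. These torsion units have coefficients in $\Lambda\cap R[1/p]=R$. By [Hi], each is a root of unity times a group element. Each is also sent to $1$ by every $q_j$, so it equals $1$.
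\end{proof}

\begin{rem}
Under the hypotheses of [CPT1], with $\F=\pi^*\mathcal G$, the exponents agree with theirs: their function $T_{v,\mathcal G}(\psi)$ is $\langle T_v,\psi-1\rangle$. To see this, adjoin the $\#G$-th roots of unity to $R_v$, and let $\mathcal N=\OO_{X,\psi}$ be the $\psi$-eigensheaf. For $m\ge0$, the inclusion $\psi^m\otimes\pi^*(\mathcal G\otimes\mathcal N^m)\subset\F$ gives
\[
\langle T_v,\psi^m\rangle=\langle T_v(\pi^*(\mathcal G\otimes\mathcal N^m)),1\rangle
-\frac{\chi(\F/\mathcal N^m\F)}{\#G}
+\chi(\mathcal G\otimes\OO_{X,\psi^m}/\mathcal N^m),
\]
where $\chi$ is the alternating sum of the lengths of the cohomology groups. The first two terms on the right are polynomials in $m$. By the localized Riemann--Roch theorem of [CPT1, \S3.3], the third is $T_{v,\mathcal G}(\psi^m)$ plus a polynomial. So $\langle T_v,\psi^m\rangle-T_{v,\mathcal G}(\psi^m)$ is a periodic polynomial, hence constant.
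\end{rem}

\begin{rem}\label{two}
Let $k=\Q(\sqrt5,\sqrt{21})$ and $\gamma=(5+\sqrt5)(21+\sqrt{21})/4$. The fields $k(\sqrt\gamma)$ and $k(\sqrt{-3\gamma})$ are tame over $\Q$, with the quaternion group of order $8$ as Galois group. By Martinet [Ma], exactly one of their rings of integers has trivial class. Identify the two Galois groups compatibly with their actions on $k$. Both fields ramify exactly at $3,5,7$, with the same inertia groups of order $4$. In both cases (\ref{T}) gives $T_\ell(g)=1$ for $g\ne1$ in the inertia group, and $0$ otherwise. Thus $T_G$ does not determine $\bar\chi_G(\OO_X)$, already for $d=0$.
\end{rem}

\section{Arbitrary actions}

We keep the hypotheses of Theorem \ref{B}, and write $\hat X$ for the common completion. The constructions below also apply after base change from $\Z$ to $S=\Z_{(p)}$ or $\Q$, and after restriction to a subgroup. In doing so we keep the closed sets $X_j'$, as \S\ref{free} allows.

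\subsection{The relative index}
Let $\CC'_n\subset\TT_n$ be the thick subcategory generated by the sheaves induced from coherent sheaves killed by a power of $\I$.

\begin{lemma}\label{sing}
For $\X=X_1,X_2$ or $\hat X$, the functor $\TT_n/\CC_n'\to\B_n(\X)/\CC_n(\X)$ is an equivalence after idempotent completion.
\end{lemma}

\begin{proof}
We claim that every morphism $C\to M$ with $C\in\CC_n(\X)$ and $M\in\TT_n$ factors through an object of $\CC'_n$. If $C$ is a shift of an induced sheaf, the morphism factors through $\Ind\Res M$ by adjunction. The property passes to summands.

Now let $C'\to C\to C''$ be a triangle whose outer terms have the property. Factor $C'\to M$ through $N'\in\CC_n'$. Factor the induced map $C''\to{\rm cone}(N'\to M)$ through $N''\in\CC_n'$. Then $C\to M$ factors through the fiber product of $M$ and $N''$ over this cone, which is an extension of $N''$ by $N'$. This proves the claim.

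It follows that $\CC_n(\X)\cap\TT_n=\CC'_n$, and that the functor is fully faithful by Verdier's criterion [KS, Proposition 10.2.6]. Its image generates the target as a thick subcategory, by the definition of $\B_n$.
\end{proof}

Let $\mathcal E_n={\rm D}^b(S[G^n])$, and let $\mathcal S_n$ be the idempotent completion of its quotient by the perfect complexes. The functors $\RG(X_j,-)$ induce functors $\B_n(X_j)/\CC_n(X_j)\to\mathcal S_n$. Both extend the same functor on $\TT_n/\CC_n'$. By Lemma \ref{sing} we obtain a commutative diagram
\begin{equation}\label{span}
\begin{CD}
\B_n(X_1)@>>>\B_n(\hat X)@<<<\B_n(X_2)\\
@V{\RG}VV @VVV @VV{\RG}V\\
\mathcal E_n@>>>\mathcal S_n@<<<\mathcal E_n .
\end{CD}
\end{equation}
It is compatible with the diagonal maps from $\TT_n$ to the top row and from $\mathcal E_n$ to the bottom row. The middle arrow is obtained from $\RG$ on $\TT_n$ by inverting an equivalence. So the diagram commutes with $\alpha_*$, $\beta_*$, restriction, base change and tensoring by lattices.

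Apply $\K$ to (\ref{span}), form the homotopy fiber product of each row, and take the cofiber of the diagonal map. The top row gives
\[
Q_n=\K(\QQ_n(X_1))\times_{\K(\QQ_n(\hat X))}\K(\QQ_n(X_2)).
\]
The bottom row gives the fiber of $\K(\mathcal E_n)\to\K(\mathcal S_n)$, which is $\K(S[G^n])$. We obtain a map of $\mathbf R(G)$-modules
\[
{\rm ind}:Q_n\to\K(S[G^n])
\]
which commutes with $\theta$, restriction and base change.

Take $S=\Z$. By Lemma \ref{dense}, the sheaves $\F_j$ and the isomorphism of their completions define a class $\xi\in\pi_0Q_1$. By (\ref{span}) they also define an isomorphism $\RG(X_1,\F_1)\simeq\RG(X_2,\F_2)$ in $\mathcal S_1$. Represent it by morphisms $M\to\RG(X_j,\F_j)$ with perfect cones $C_j$. The corresponding object of $\mathcal E_1\times_{\mathcal S_1}\mathcal E_1$ is an extension of $(C_1,C_2)$ by the diagonal object $M$. With the appropriate choice of sign for the index, this gives
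\begin{equation}\label{index}
{\rm ind}(\xi)=[C_1]-[C_2].
\end{equation}

\begin{lemma}\label{relnil}
Let $e$ be the larger of the dimensions of $(X_1)_S$ and $(X_2)_S$. Any product of $e+1$ of the operators $\theta$ and $[V]-\rk V$ vanishes on $\pi_*Q_n$.
\end{lemma}

\begin{proof}
Choose the cover ${\rm Spf}\,B_r$ of \S\ref{free} so that it serves for both $X_1$ and $X_2$. We first check that completion takes $F_k\QQ_n(X_j)$ into $F_{k-1}\QQ_n(\hat X)$. All closed points of $\Spec B_r$ lie in $V(\I)$, and the completed local rings there are those of $X_j$. So the preimage in $\Spec B_r$ of a closed set of dimension at most $k$ has dimension at most $k$. Removing $V(\I)$ removes all its closed points, and leaves dimension at most $k-1$.

Let $F_kQ_n$ be the fiber product of the three spectra $\K(F_k\QQ_n)$. The functors ${\rm gr}_k\QQ_n(X_j)\to{\rm gr}_k\QQ_n(\hat X)$ are zero. Hence the cofiber of $F_{k-1}Q_n\to F_kQ_n$ is canonically
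\[
\K({\rm gr}_k\QQ_n(X_1))\oplus\K({\rm gr}_k\QQ_n(X_2))\oplus\Omega\K({\rm gr}_k\QQ_n(\hat X)),
\]
compatibly with our operators. By Lemma \ref{nil} they vanish on its homotopy groups. The result follows since $F_{-1}Q_n=0$ and $F_eQ_n=Q_n$.
\end{proof}

\subsection{Proof of Theorem \ref{B}}
(a) By (\ref{index}) and Lemma \ref{relnil}, we have $(1-e_p)c_p=0$. Hence
\begin{equation}\label{sylow}
c_p=u_p\Ind_P^G\Res_Pc_p ,
\end{equation}
and we may assume $G=P$. After adding a copy of $P\times\Spec\Z$ to $X_1$ and changing $\xi$ by a multiple of its structure sheaf, we may assume that ${\rm ind}(\xi)$ has rank zero.

Apply Lemma \ref{secondary} to the spectra $Q_n$ and the maps ${\rm ind}$. Conditions (i) and (ii) hold with $N=d+3$ by Lemma \ref{relnil}, since $e\le d+1$ over $\Z_{(p)}$ and $e\le d$ over $\Q$. The same lemma over $\Z$ gives $Q_1[\epsilon^{-1}]=0$, so $\tau(\xi)=0$. Proposition \ref{algebra}(b), with $T=0$, now gives
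\[
\Log c_p=0,\qquad c_p^{(i)}=0\quad(d+2\le i\le p-2).
\]
We conclude by Proposition \ref{algebra}(a), as in the proof of Theorem \ref{A}(d).

(b) By (\ref{sylow}) we may again assume $G=P$. A totally positive element of $Z$ is a reduced norm from $\Q[P]$. The only simple $\mathbf F_p[P]$-module is $\Z/p$, whose class in $\Gr_0(\Z[P])$ is zero. By the localization sequence for $\Gr_0$, the map $\Cl(\Z[P])\to\Gr_0(\Z[P])$ therefore factors through the narrow class group of $Z$.

For $p=2$ this group has odd order, as in the proof of Lemma \ref{kummer}. Let $p$ be odd and satisfy Vandiver's conjecture, so that $A_p^{(i)}=0$ for all even $i$. Then the even components of the $p$-part of this class group vanish. The odd components of $c_p$ vanish by Proposition \ref{algebra}(a), since $\Log c_p=0$.

(c) Put $M_j={\rm H}^0(X_j,\F_j)$. These are $\Z[G]$-lattices, so the isomorphism between them in $\mathcal S_1$ is represented by a module homomorphism [Bu, Theorem 4.4.1]. Extend it to a surjection $M_1\oplus\Z[G]^r\to M_2$. The kernel $L$ is a lattice of finite projective dimension, so it is projective. Its class is $c$, because (\ref{index}) holds for any representative of the isomorphism. The surjection splits, since ${\rm Ext}^1_{\Z[G]}(M_2,\Z[G])={\rm Ext}^1_\Z(M_2,\Z)=0$.\qed

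\begin{exa}\label{wildex}
Without tameness, the numbers (\ref{T}) do not determine the torsion part of the Euler characteristic, even in $\Gr_0(\Z[G])$. Let $p$ be irregular, and let $\mathfrak a$ be a non-principal ideal of $\Z[\zeta_p]$ with $\mathfrak a^p=(\alpha)$. The group $G=\langle\zeta_p\rangle$ acts on the projective space $\mathbf P^{p-2}_\Z$ of lines in $\mathfrak a$. Let $X$ be the closure of the hypersurface ${\rm Tr}(z^p/\alpha)=0$ of the generic fiber.

Locally over $\Z[\zeta_p,1/p]$ the equation is diagonal with unit coefficients, and the fixed points in $\mathbf P^{p-2}$ are the coordinate points. So $G$ acts freely on $X[1/p]$, and $T_\ell=0$ for $\ell\ne p$. Also $T_p=0$, since $G$ has no non-trivial element of order prime to $p$. Over $\Z[1/p]$, the sequence
\[
0\to\OO(1-p)\to\OO(1)\to\OO_X(1)\to0
\]
shows that the Euler characteristic of $\OO_X(1)$ is $[{\rm Hom}(\mathfrak a,\Z)]+[\Z]$. Its Steinitz class over $\Z[\zeta_p,1/p]$ has order $p$. The same construction with $\mathfrak a=\Z[\zeta_p]$ gives the trivial Steinitz class.
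\end{exa}

\end{document}
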